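\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Local optimality of the Leech lattice]{Max-min polarization: Local optimality of the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the max-min polarization problem: Among point configurations $X \subseteq \R^n$ of given density, maximize the minimum over $z \in \R^n$ of $\sum_{x \in X} e^{-\alpha\|x-z\|^2}$.

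We prove that the Leech lattice is a strict local maximizer among lattices for all but finitely many $\alpha > 0$. The same holds among periodic configurations with any prescribed period. The minimizers $z$, the cold spots, are unknown for the Leech lattice, and the proof does not locate them. Instead, a functional transcendence theorem reduces the question to the geometry of Delaunay polytopes.

For small $\alpha$ we solve the lattice problem globally in dimension $24$ and in dimensions up to $8$. In dimension $5$ we find a periodic configuration which, for small $\alpha$, is better than every lattice.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X \subseteq \R^n$ be a periodic configuration, that is, a finite union of translates of a lattice, and let $f_\alpha(r) = e^{-\alpha r}$ with $\alpha > 0$. The \textit{polarization} of $X$ is
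\[
\cP(f_\alpha,X) = \min_{z \in \R^n} p(f_\alpha,X,z), \quad \text{where} \quad p(f_\alpha,X,z) = \sum_{x \in X} e^{-\alpha\|x-z\|^2}.
\]
Following Bachoc, Moustrou, Vallentin, and Zimmermann \cite{BMVZ}, we call the minimizers $z$ \textit{cold spots}. The \textit{max-min polarization problem} asks for the configurations of given density whose cold spots are warmest.

\subsection{Max-min polarization and the Leech lattice}

B\'etermin, Faulhuber, and Steinerberger \cite{BFS} showed that the hexagonal lattice is the best planar lattice for every $\alpha$. They asked for analogues in higher dimensions. Since the limit $\alpha \to \infty$ is the sphere covering problem, they observed that $E_8$ is not a good candidate, and they singled out the Leech lattice $\Lambda \subseteq \R^{24}$.

For the homogeneous counterpart, energy minimization, the role of $\Lambda$ is understood. Local optimality was proved by Sarnak and Str\"ombergsson \cite{SS} among lattices and by Coulangeon and Sch\"urmann \cite{CoS} among periodic configurations. Global optimality is due to Cohn, Kumar, Miller, Radchenko, and Viazovska \cite{CKMRV}.

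For polarization, the results we know of concern the two limits. Sch\"urmann and Vallentin \cite{SV} proved that $\Lambda$ is a locally thinnest lattice covering; whether it is the thinnest one is open. As $\alpha \to 0$, the leading exponent is governed by the gap around the origin in the Fourier transform of $X$. This gap is maximized by $\Lambda$, by Cohn and Kumar \cite{CK} for lattices and by Cohen, Cohn, and Viazovska \cite{CCV} in general. We are not aware of an earlier optimality result for $\Lambda$ at any finite $\alpha$.

\subsection{The difficulty: Unknown cold spots}

The proof in \cite{BFS} rests on Baernstein's theorem \cite{Baernstein} that the cold spots of the hexagonal lattice are its deep holes. In \cite{BMVZ} the same is shown, for large $\alpha$, for root lattices and for the Coxeter--Todd and Barnes--Wall lattices, using spherical $2$-designs. The Leech lattice behaves differently: By \cite[Theorem 1.4]{BMVZ}, no point is a cold spot of $\Lambda$ for all large $\alpha$. As far as we know, its cold spots have not been determined for a single value of $\alpha$.

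\subsection{First observations about asymmetric cold spots}

For the outer maximization, a lack of symmetry at the cold spots is an advantage. To explain this, we put $\e(t) = e^{2\pi i t}$. For a lattice $L$, let $\E$ be the expectation with respect to the probability distribution on $L$ which is proportional to $e^{-\alpha\|x-z\|^2}$. For $k \in \R^n$ define
\[
m(\alpha,z) = \E[x], \quad \Sigma(\alpha,z) = \E[(x-m)(x-m)^{\sf T}], \quad v_k(\alpha,z) = \E[\e(k \cdot x)(x-m)].
\]
The point $z$ is critical for $p(f_\alpha,L,\cdot)$ if and only if $m(\alpha,z) = z$.

Now let $L = \Lambda$, and let $G$ be its orthogonal group. The facts (L1)--(L5) about $\Lambda$ which we use are listed in Appendix~\ref{sec:appendix}. We call the pair $(\alpha,z)$
\begin{enumerate}
\item[(a)] \textit{isotropic} if $\Sigma(\alpha,z)$ is a multiple of the identity matrix,
\item[(b)] \textit{$k$-degenerate} if the vectors $v_k(\alpha,gz) = g\,v_{g^{-1}k}(\alpha,z)$, with $g \in G$, do not span $\C^{24}$.
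\end{enumerate}

Fix a sublattice $M \subseteq \Lambda$ of finite index. Let $U_M$ be the space of pairs $(A,u)$, where $A$ is a traceless symmetric matrix and $u \colon \Lambda \to \R^{24}$ is $M$-periodic with mean zero, and choose a norm on $U_M$. The configurations
\[
X(A,u) = \{e^A(x+u_x) : x \in \Lambda\}
\]
have density $1$. Up to isometry they include all small perturbations of $\Lambda$ of density $1$ whose period lattice is close to $M$. We say that $\Lambda$ is a \textit{sharp local maximizer with period $M$} if there is a $\kappa > 0$ so that
\[
\cP(f_\alpha,X(A,u)) \leq \cP(f_\alpha,\Lambda) - \kappa\|(A,u)\|
\]
for all $(A,u) \in U_M$ near $0$. The case $M = \Lambda$ is the comparison among lattices.

The following criterion is in the spirit of Voronoi's ``perfect and eutactic''.

\begin{proposition}
\label{prop:criterion}
Let $z$ be a cold spot of $\Lambda$ for $f_\alpha$. If $(\alpha,z)$ is not isotropic, and not $k$-degenerate for any $k \in M^* \setminus \Lambda$, then $\Lambda$ is a sharp local maximizer with period $M$.
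\end{proposition}

\begin{proof}
Write $u_x = \sum_k \hat u_k\, \e(k \cdot x)$, where $k$ runs through the nonzero classes of $M^*/\Lambda$. For $g \in G$ and $\lambda \in \Lambda/M$ the point $gz+\lambda$ is a cold spot, and Taylor expansion gives
\[
p\bigl(f_\alpha,X(A,u),e^A(gz+\lambda)\bigr) = \cP(f_\alpha,\Lambda)\bigl(1-2\alpha\,\ell_{g,\lambda}(A,u)\bigr) + O(\|(A,u)\|^2)
\]
with the real linear forms
\[
\ell_{g,\lambda}(A,u) = \tr\bigl(A\,g\Sigma(\alpha,z)g^{\sf T}\bigr) + \sum_k \e(k \cdot \lambda)\; \hat u_k \cdot v_k(\alpha,gz).
\]
These forms sum to zero, because $G$ is irreducible on $\R^{24}$. Suppose they all vanish at $(A,u)$. Then so do their Fourier coefficients with respect to $\lambda$. Hence every $\hat u_k$ is zero. Also $A = 0$, since by (L2) the orbit of the traceless part of $\Sigma(\alpha,z)$ spans the traceless symmetric matrices. Therefore $\max_{g,\lambda} \ell_{g,\lambda}$ has a positive lower bound on the unit sphere of $U_M$.
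\end{proof}

The stable cold spots found in \cite{BMVZ} by means of spherical $2$-designs are isotropic. So the criterion asks for the opposite of what is used there.

\subsection{Summary of the main results}

Our main result, proved in Section~\ref{sec:main}, is that the Leech lattice is locally optimal over the whole range of Gaussians, with at most finitely many exceptions.

\begin{theorem}
\label{thm:main}
For every sublattice $M \subseteq \Lambda$ of finite index there is a finite set $\mathcal{E}_M \subseteq (0,\infty)$ so that the Leech lattice is a sharp local maximizer with period $M$ for every $\alpha \notin \mathcal{E}_M$.

In particular, it is a strict local maximizer among lattices of density $1$, up to isometry, for all but finitely many $\alpha$. For all $\alpha$ outside a countable set it is a sharp local maximizer for every period.
\end{theorem}

We have to verify the hypotheses of Proposition~\ref{prop:criterion} at points which we do not know. The tool for this is the next theorem, proved in Section~\ref{sec:transcendence}. An affine subspace is called \textit{rational} if it is defined by rational equations with respect to a lattice basis.

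\begin{theorem}
\label{thm:generic}
Let $L \subseteq \R^n$ be an integral lattice. Let $z \colon I \to \R^n$ be a real analytic map on an open interval so that $z(\alpha)$ is critical for $p(f_\alpha,L,\cdot)$ for every $\alpha \in I$. Let $\cA$ be the smallest rational affine subspace containing $z(I)$. Then:
\begin{enumerate}
\item[(a)] For all $\alpha > 0$ and $y \in \cA$, the vector $m(\alpha,y)-y$ is parallel to $\cA$.
\item[(b)] Consider a polynomial in the entries of $\Sigma$ and of finitely many $v_k$ with $k \in \Q L$. If it vanishes at $(\alpha,z(\alpha))$ for all $\alpha \in I$, then it vanishes on $(0,\infty) \times \cA$.
\end{enumerate}
\end{theorem}

So a degeneracy on an interval of parameters, however short, spreads to all of $\cA$ and to all $\alpha$. We may then pick a convenient point of $\cA$ and let $\alpha$ tend to infinity. What remains is a finite problem about Delaunay polytopes, which is solved in Section~\ref{sec:delaunay}.

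\smallskip

In Section~\ref{sec:wide} we turn to global optimality for wide Gaussians.

\begin{theorem}
\label{thm:wide}
Let $K$ be one of $A_2$, $A_3$, $D_4$, $D_5$, $E_6$, $E_7$, $E_8$, $\Lambda$. There is an $\alpha_0 > 0$ so that for $\alpha \leq \alpha_0$ the dual lattice $K^*$ is, up to isometry, the unique maximizer of $\cP(f_\alpha,\cdot)$ among all lattices of the same dimension and density. In the dimensions $4 \leq n \leq 8$, no lattice is a maximizer for every $\alpha$.
\end{theorem}

The case $K = A_2$ is contained in \cite{BFS}. Our last result shows that allowing periodic competitors, as in Theorem~\ref{thm:main}, can change the answer.

\begin{theorem}
\label{thm:five}
There is a union of two lattice translates in $\R^5$ which, for all sufficiently small $\alpha$, has strictly larger polarization than every lattice of the same density.
\end{theorem}

\subsection{Open questions}

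We expect the sets $\mathcal{E}_M$ to be empty, but we do not prove this, and our argument gives no bound on their size. The neighborhood in Theorem~\ref{thm:main} depends on $\alpha$ and $M$. It also remains open whether $\Lambda$ is the best lattice globally for every $\alpha$; this would imply that it is a thinnest lattice covering. Finally, all our statements concern single Gaussians. As $\cP$ is not linear in the potential, they do not formally extend to other completely monotonic functions.

\section{Critical points and functional transcendence: Proof of Theorem~\ref{thm:generic}}
\label{sec:transcendence}

We begin with notation and an outline. For $\tau$ in the upper half plane and $k \in \Q L$ put
\[
\theta_k(\tau,y) = \sum_{\xi \in L^*+k} e^{\pi i \tau\|\xi\|^2}\, \e(\xi \cdot y), \qquad \theta = \theta_0.
\]
With $\tau = i\pi/\alpha$, Poisson summation gives
\begin{equation}
\label{eq:poisson}
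\sum_{x \in L} \e(k \cdot x)\, e^{-\alpha\|x-y\|^2} = \frac{(\pi/\alpha)^{n/2}}{\vol(\R^n/L)}\; \theta_k(\tau,y).
\end{equation}
Differentiating with respect to $y$ we find
\begin{equation}
\label{eq:moments}
m - y = \frac{\nabla\theta}{2\alpha\theta}, \qquad \Sigma = \frac{I_n}{2\alpha} + \frac{\nabla^2\log\theta}{4\alpha^2}, \qquad v_k = \frac{1}{2\alpha}\nabla\frac{\theta_k}{\theta}.
\end{equation}

On a rational subspace, $\Sigma$ and $v_k$ are elliptic functions of the coordinates. The tangential part of the gradient is not: It involves the Weierstrass $\zeta$-function. We shall see that the equation $\nabla\theta = 0$ already uses up all the algebraic relations which the Ax--Schanuel theorem permits along a curve.

\subsection{The Ax--Schanuel inequality}

Let $\wp$, $\zeta$, $\sigma$ be the Weierstrass functions of $\Z+\tau\Z$, and let $E_2$, $E_4$, $E_6$ be the Eisenstein series. The quasi-periods of $\zeta$ are $\eta = \pi^2E_2/3$ and $\eta\tau - 2\pi i$.

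We use a theorem of Bakker and Tsimerman \cite[Theorem 1.3]{BT}, see also \cite[Theorem A]{BCFN}, in the following form. Consider an admissible graded-polarizable variation of integral mixed Hodge structures on a smooth irreducible variety $Y$, and let $H$ be the identity component of the Zariski closure of its monodromy group. Then along every Zariski dense holomorphic curve germ in $Y$, the rational functions on $Y$ and the entries of a period matrix generate a field of transcendence degree at least $1 + \dim H$ over $\C$.

\begin{lemma}
\label{lem:AS}
Let $w_1(\tau), \ldots, w_r(\tau)$ be holomorphic on a disc in the upper half plane, and suppose that $1, \tau, w_1, \ldots, w_r$ are linearly independent over $\Q$. Then the functions
\[
\tau,\; E_2,\; E_4,\; E_6,\; w_j,\; \wp(w_j),\; \zeta(w_j) \qquad (j = 1, \ldots, r)
\]
of $\tau$ generate a field of transcendence degree at least $2r+4$ over $\C$.
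\end{lemma}

\begin{proof}
Let $Y$ be a sufficiently small dense open subset of the Zariski closure of the curve $\tau \mapsto (E_4,E_6,(\wp(w_j),\wp'(w_j))_j)$. It carries a family of elliptic curves $E$ with sections $P_1, \ldots, P_r$. The $1$-motive $[\Z^r \to E]$ defines a variation as above. Along our curve its periods are, up to rational functions on $Y$, given by $1$, $\tau$, $\eta$, $\eta\tau - 2\pi i$, $w_j$, $\zeta(w_j)$. So it suffices to show that $H$ is the full group $\SL_2 \ltimes (\C^2 \otimes \C^r)$, which has dimension $2r+3$.

This is known, compare \cite{Andre}, and we recall the argument. Since the $j$-invariant is not constant, $H$ maps onto $\SL_2$. The kernel is an $\SL_2$-submodule defined over $\Q$, so it equals $\C^2 \otimes V$ for a rational subspace $V \subseteq \C^r$. Suppose that a nonzero integer vector $(n_j)$ annihilates $V$. Then, after a finite base change, the local system attached to the section $\sum_j n_jP_j$ splits over $\Q$. By Manin's theorem of the kernel \cite{Manin} this section is torsion. Hence $\sum_j n_jw_j \in \Q+\Q\tau$, a contradiction.
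\end{proof}

\subsection{Restricting theta functions to a rational subspace}

Let $\cA$ be a rational affine subspace of dimension $r \geq 1$, and fix finitely many $k \in \Q L$, including $k = 0$. Choose $z_0 \in \cA \cap \Q L$ and an orthogonal basis $b_1, \ldots, b_r \in 2L$ of the direction of $\cA$. After scaling the $b_j$, all $b_j \cdot z_0$ and $b_j \cdot k$ are integers. We use the coordinates $y = z_0 + \sum_j w_jb_j$ and define
\[
s(w) = \sigma(w)e^{-\eta w^2/2}, \qquad \psi(w) = \frac{s'(w)}{s(w)} = \zeta(w) - \eta w,
\]
\[
S = \prod_{j=1}^r s(w_j)^{\|b_j\|^2}, \qquad D\theta_k = \nabla\theta_k - \theta_k\sum_{j=1}^r \psi(w_j)b_j.
\]
Let $\F$ be the field of those meromorphic functions on the upper half plane which are algebraic over $\C(E_2,E_4,E_6)$. By a \textit{monomial} we mean a product $\prod_j \wp(w_j)^{a_j}\wp'(w_j)^{a'_j}$ with $a_j \geq 0$ and $a'_j \in \{0,1\}$.

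\begin{lemma}
\label{lem:elliptic}
As functions of $(\tau,w_1,\ldots,w_r)$, the entries of
\[
\theta_k/S, \qquad D\theta_k/S, \qquad (\theta\,\nabla^2\theta - \nabla\theta\,\nabla\theta^{\sf T})/S^2
\]
are linear combinations of monomials with coefficients in $\F$.
\end{lemma}

\begin{proof}
The functions $\theta_k$, $S$ and $\psi(w_j)$ are invariant under $w_j \mapsto w_j+1$. Since $b_j \in L^*$, we have
\[
\theta_k(\tau,y+\tau b_j) = e^{-\pi i\tau\|b_j\|^2}\,\e(-b_j \cdot y)\,\theta_k(\tau,y) \qquad (y \in \C^n).
\]
Furthermore, $s(w+\tau) = -e^{-\pi i \tau}\e(-w)s(w)$ and $\psi(w+\tau) = \psi(w) - 2\pi i$. It follows that the listed functions are elliptic in each $w_j$. Their poles have bounded order and lie on the divisors $w_j \in \Z+\tau\Z$. So for each $\tau$ they are linear combinations of a fixed finite set of monomials. The coefficients are obtained from the Laurent coefficients at $w = 0$ by solving a triangular linear system over $\C[E_4,E_6]$ with constant diagonal.

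It remains to see that the Laurent coefficients lie in $\F$. Those of $s$ are polynomials in $E_2$, $E_4$, $E_6$. The Taylor coefficients of $\theta_k$ at the rational point $z_0$ are linear combinations of theta series of rational lattice cosets with polynomial weights. Decomposing the weights into harmonic polynomials, they become linear combinations of derivatives of modular forms of integral or half-integral weight for congruence subgroups. Such forms lie in $\F$, and $\F$ is closed under differentiation by Ramanujan's equations; see \cite{Zagier}.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:generic}}

If $\cA$ is a point, both claims follow from analyticity in $\alpha$. So let $r \geq 1$ and write $z(\alpha) = z_0 + \sum_j w_j(\tau)b_j$, where $\tau = i\pi/\alpha$. The $w_j$ extend holomorphically to a disc. Suppose that $\sum_j n_jw_j = a + a'\tau$ with rational coefficients. The $w_j$ are real on the imaginary axis, so $a' = 0$, and then all $n_j$ vanish by the minimality of $\cA$. Thus Lemma~\ref{lem:AS} applies.

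Along the curve we have $\nabla\theta = 0$, that is,
\[
\sum_j \psi(w_j)b_j = -\frac{D\theta/S}{\theta/S}.
\]
By Lemma~\ref{lem:elliptic}, every $\zeta(w_j)$ is therefore algebraic over the field generated by the $2r+4$ functions $\tau$, $E_2$, $E_4$, $E_6$, $w_j$, $\wp(w_j)$. By Lemma~\ref{lem:AS}, these functions are algebraically independent. So $(\wp(w_j),\wp'(w_j))_j$ is a generic point of $E^r$ over $\F(\tau)$. In other words, \textit{the monomials, evaluated along the curve, are linearly independent over $\F(\tau)$}.

Let $\Phi$ be a polynomial as in (b), or a component of $m-y$ orthogonal to $\cA$. In both cases $\Phi$ vanishes along the curve. The orthogonal components of $\nabla\theta$ and $D\theta$ agree, and $\nabla(\theta_k/\theta) = (\theta D\theta_k - \theta_kD\theta)/\theta^2$. Hence, by \eqref{eq:moments} and Lemma~\ref{lem:elliptic}, the product of $\Phi$ with a power of $\theta/S$ is a linear combination of monomials with coefficients in $\F(\tau)$. By linear independence all coefficients are zero. So $\Phi$ vanishes on $(0,\infty) \times \cA$. \qed

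\section{Balanced Delaunay polytopes of the Leech lattice}
\label{sec:delaunay}

For $z \in \R^{24} \setminus \Lambda$ let $D(z)$ be the set of lattice points nearest to $z$. We write $N$ for their number and $\rho$ for their squared distance from $z$. We call $z$ \textit{balanced} if it is the barycenter of $D(z)$. We shall show that in the limit $\alpha \to \infty$ only three kinds of balanced points can be isotropic or $k$-degenerate, and that none of them remains a cold spot over an interval.

\subsection{The four types}

The graph in the next proof is the one used by Conway, Parker, and Sloane \cite[Chapter 23]{SPLAG}.

\begin{lemma}
\label{lem:types}
A balanced point $z$ is of one of the following types. In the first three, all squared distances in $D(z)$ which are not mentioned equal $4$.
\begin{enumerate}
\item[(i)] $D(z)$ is a regular simplex, $N \leq 25$, and $\rho = 2-2/N$.
\item[(ii)] Each point has one partner at squared distance $6$, $N \leq 24$, and $\rho = 2-1/N$.
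\item[(iii)] Each point has two partners at squared distance $6$, $N \leq 36$, and $\rho = 2$. If $N = 36$, then $3z \in \Lambda$.
\item[(iv)] $D(z)$ is a cross polytope, $N = 48$, $\rho = 2$, and $2z \in \Lambda$.
\end{enumerate}
The set $D(z)$ is a spherical $2$-design around $z$ exactly in type (i) with $N = 25$, in type (iii) with $N = 36$, and in type (iv).
\end{lemma}

We call the points of these three kinds \textit{exceptional}.

\begin{proof}
By (L1) we have $\rho \leq 2$. So for distinct $x, x' \in D(z)$ the number $a_{xx'} = \frac12\|x-x'\|^2-2$ is $0$, $1$, or $2$. Put $a_{xx} = 0$. The Gram matrix of the vectors $x-z$ is $2I_N - a - (2-\rho)J$, where $J$ is the all-ones matrix. Its rank is at most $24$ and its row sums vanish. Hence $a$ has constant row sum $d = 2-(2-\rho)N \in \{0,1,2\}$.

For $d = 0$ we get (i). For $d = 1$ the number $N$ is even and $2I_N-a$ is invertible, so the rank is $N-1$, and we get (ii). Let $d = 2$. If some $a_{xx'} = 2$, then $z = (x+x')/2$, and (L3) gives (iv). Otherwise $a$ is the adjacency matrix of a union of $c \leq N/3$ cycles, and the rank is $N-c$. So $N \leq 36$. In case of equality all cycles are triangles, and $z$ is the barycenter of each of them.

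Finally, $D(z)$ is a $2$-design if and only if the Gram matrix has rank $24$ and only one nonzero eigenvalue. A cycle of length at least $4$ contributes two different nonzero eigenvalues. This gives the last claim.
\end{proof}

\subsection{Excluding degeneracy: A positivity argument}

Let $\Lambda(j)$ be the set of lattice vectors of squared norm $j$.

\begin{lemma}
\label{lem:span}
Let $k \in \R^{24} \setminus \Lambda$.
\begin{enumerate}
\item[(a)] The matrix $T_k = \sum_{\xi \in \Lambda(4)} (1-\cos 2\pi k \cdot \xi)\,\xi\xi^{\sf T}$ is positive definite.
\item[(b)] If $z$ is balanced and not exceptional, then the vectors
\[
V_g = \sum_{x \in D(z)} \e(k \cdot gx)\; g(x-z), \qquad g \in G,
\]
span $\C^{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $V_{-g} = -\overline{V_g}$, the span in (b) is stable under complex conjugation. So for (b) it suffices to show $\avg_g |u \cdot V_g|^2 > 0$ for every real unit vector $u$. Fix $u$. For $j = 4, 6$ define
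\begin{align*}
\beta_j &= \avg_{\xi \in \Lambda(j)}\; (1-\cos 2\pi k \cdot \xi)\,\frac{(u \cdot \xi)^2}{j}, \\
\gamma_j &= \frac{1}{23}\avg_{\xi \in \Lambda(j)}\; (1-\cos 2\pi k \cdot \xi)\Bigl(1-\frac{(u \cdot \xi)^2}{j}\Bigr), \\
h_j(\rho) &= \frac{j}{4}\beta_j - \Bigl(\rho-\frac{j}{4}\Bigr)\gamma_j.
\end{align*}
By (L5), the vectors of $\Lambda(j)$ which are not parallel to $u$ generate $\Lambda$. Since $k \notin \Lambda = \Lambda^*$, this gives $\gamma_j > 0$. So $h_j$ is strictly decreasing.

Let $D \subseteq \Lambda$ be \textit{any} set of $N$ points which lie at the same squared distance $\rho$ from their barycenter $z$. Assume that each point has $d_4$ partners at squared distance $4$ and $d_6 = N-1-d_4$ partners at squared distance $6$. Define $V_g$ by summing over $D$. We claim that
\begin{equation}
\label{eq:positivity}
\frac{1}{N}\avg_{g \in G}|u \cdot V_g|^2 = d_4h_4(\rho) + d_6h_6(\rho).
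\end{equation}
Indeed, because $\sum_x (x-z) = 0$, we have
\[
|u \cdot V_g|^2 = \sum_{x \neq x'} \bigl(\cos 2\pi k \cdot g\xi - 1\bigr)\Bigl((u \cdot g\omega)^2 - \tfrac14(u \cdot g\xi)^2\Bigr),
\]
where $\xi = x-x'$ and $\omega = \frac12(x+x')-z$. If $\|\xi\|^2 = j$, then $\omega \perp \xi$ and $\|\omega\|^2 = \rho-j/4$. By (L2), averaging over the stabilizer of $\xi$ replaces $(u \cdot g\omega)^2$ by $\frac{1}{23}\|\omega\|^2(1-(u \cdot g\xi)^2/j)$, and $g\xi$ is uniformly distributed on $\Lambda(j)$. This proves \eqref{eq:positivity}.

The left hand side of \eqref{eq:positivity} is nonnegative. We use this for three sets from (L4) and (L5): a regular simplex with $25$ vertices and squared edge length $4$, a regular tetrahedron with squared edge length $6$, and the vertices of a deep hole of type $A_2^{12}$. This gives
\begin{equation}
\label{eq:three}
h_4(48/25) \geq 0, \qquad h_6(9/4) \geq 0, \qquad 33h_4(2)+2h_6(2) \geq 0.
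\end{equation}
The first inequality yields $\beta_4 \geq \frac{23}{25}\gamma_4 > 0$, which is (a). The second one yields $h_6(2) > 0$. Now we go through the non-exceptional types.

In type (i) we have $2 \leq N \leq 24$ and $\rho < 48/25$, so $(N-1)h_4(\rho) > 0$.

In type (iii) the right hand side of \eqref{eq:positivity} is $(N-3)h_4(2)+2h_6(2)$. This is affine in $N$, positive at $N = 3$ and nonnegative at $N = 36$. So it is positive for $3 \leq N < 36$.

In type (ii) it is $(N-2)h_4(\rho)+h_6(\rho)$, and $h_6(\rho) > h_6(2) > 0$. So we may assume $h_4(\rho) < 0$. By \eqref{eq:three} we have $h_4(\rho) \geq -\frac{2}{25}\gamma_4$ and $h_6(2) \geq -\frac{33}{2}(h_4(\rho)-\gamma_4/N)$. Since $N \leq 24$,
\[
(N-2)h_4(\rho)+h_6(\rho) \geq \Bigl(N-\frac{37}{2}\Bigr)h_4(\rho) + \frac{33}{2N}\gamma_4 \geq \Bigl(-\frac{11}{25}+\frac{11}{16}\Bigr)\gamma_4 > 0. \qedhere
\]
\end{proof}

\subsection{The exceptional simplex}

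\begin{lemma}
\label{lem:simplex}
An exceptional point $z$ with $N = 25$ cannot be critical for all $\alpha$ in an open interval.
\end{lemma}

\begin{proof}
Otherwise $z$ is critical for all $\alpha$, by analyticity. Then, by \cite[Theorem 1.1]{BMVZ}, it is the barycenter of every nonempty shell of lattice points around it. We exhibit a shell for which this fails.

Let $D(z) = \{x_0, \ldots, x_{24}\}$ and $y_i = x_i-z$. Then $y_i \cdot y_j = 2\delta_{ij}-2/25$ and $\sum_i y_iy_i^{\sf T} = 2I_{24}$. For $x \in \Lambda \setminus D(z)$ the numbers $n_i = \frac12\|x-x_i\|^2-2$ are nonnegative integers. With $\nu = \sum_i n_i$ we have
\[
\|x-z\|^2 = \frac{52+2\nu}{25}, \qquad (x-z) \cdot y_i = \frac{\nu}{25}-n_i.
\]
Squaring the second equation and summing over $i$ gives
\[
\sum_i n_i^2 = t^2+4, \quad \text{where } t = (\nu+2)/5.
\]
In particular $t$ is a positive integer. We consider the shell $t = 1$.

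This shell is not empty. The point $z' = z-y_0/4$ has squared distance $2$ from $x_1, \ldots, x_{24}$ and $3$ from $x_0$, and these distances increase when $z'$ moves in the direction $-y_0$. As the covering radius is $\sqrt2$, some $x \in \Lambda \setminus D(z)$ satisfies
\[
2 \geq \|x-z'\|^2 = 2+(t-n_0)/2.
\]
If $n_0 > t$, then $(t+1)^2 \leq t^2+4$. If $n_0 = t$, then $4t-2 = \sum_{i \neq 0}n_i \leq \sum_{i \neq 0}n_i^2 = 4$. In both cases $t = 1$.

For $t = 1$ the vector $n = (n_i)$ has one entry $2$, one entry $1$, and zeros otherwise. Two distinct points of the shell satisfy $\|x-x'\|^2 = \frac12\|n-n'\|^2 = 5-n \cdot n'$, which forces $n \cdot n' = 1$. So the entry $1$ is always in the same position, and the entries $2$ are in different positions. If the shell has $l$ points, the sum of their vectors $n$ thus has one entry $l$, further $l$ entries $2$, and zeros otherwise. If $z$ were the barycenter, this sum would be a constant vector, which requires both $l = 2$ and $l = 24$.
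\end{proof}

\subsection{The exceptional deep holes}

\begin{lemma}
\label{lem:holes}
Let $z$ be exceptional with $N = 36$ or $N = 48$, and let $c$ be a deep hole of type $A_3^8$. Then $p(f_\alpha,\Lambda,c) < p(f_\alpha,\Lambda,z)$ for every $\alpha > 0$.
\end{lemma}

\begin{proof}
Let $y$ be a deep hole with $N$ nearest lattice points and $hy \in \Lambda$, where $h \in \{3,4\}$. We may assume $\|y\|^2 = 2$. Put $F_y(\tau) = \theta(\tau,y)$ and $q = \e(\tau)$. By \eqref{eq:poisson}, $p(f_\alpha,\Lambda,y) = (\pi/\alpha)^{12}F_y$ at $q = e^{-2\pi^2/\alpha}$.

For $\gamma \in \Gamma_0(h)$ with bottom row $(\gamma_1,\gamma_2)$, the modular and elliptic transformation laws of $\theta$ give
\[
\theta(\gamma\tau,y) = (\gamma_1\tau+\gamma_2)^{12}e^{-\pi i\gamma_1\gamma_2\|y\|^2}\theta(\tau,\gamma_2y) = (\gamma_1\tau+\gamma_2)^{12}\theta(\tau,y),
\]
because $\gamma_2 \equiv \pm1 \pmod h$. So $F_y$ is a modular form of weight $12$ for $\Gamma_0(h)$. It satisfies
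\begin{equation}
\label{eq:cusps}
F_y(\tau) = 1+O(q^2), \qquad \tau^{-12}F_y(-1/\tau) = \sum_{x \in \Lambda} q^{\|x-y\|^2/2} = Nq+\cdots.
\end{equation}
In particular it vanishes to order $h$ at the cusp $0$. These conditions determine $F_y$, as follows.

Let $h = 4$. Put $\vartheta_2 = \sum_n q^{(n+1/2)^2}$, $\vartheta_3 = \sum_n q^{n^2}$, $\vartheta_4 = \sum_n (-q)^{n^2}$, with $n \in \Z$. The forms of weight $12$ are the homogeneous sextics in $\vartheta_3^4$ and $\vartheta_4^4$. At the cusp $0$ the first does not vanish and the second has a simple zero. So $F_y$ is $\vartheta_4^{16}$ times a quadratic, and \eqref{eq:cusps} gives
\[
F_y = \vartheta_4^{16}\Bigl(B+\frac{N-32}{16}\,\vartheta_2^8\Bigr), \quad \text{where } B = \vartheta_3^4(2\vartheta_3^4-\vartheta_4^4).
\]
Thus $F_c = \vartheta_4^{16}B$, and the case $N = 48$ follows.

Let $h = 3$ and $N = 36$. Let $a = 1+6q+6q^3+\cdots$ be the theta series of $A_2$, and let $b = \prod_{n \geq 1}(1-q^n)^3/(1-q^{3n})$. The forms of weight $12$ are the homogeneous quartics in $a^3$ and $b^3$. At the cusp $0$ the first does not vanish and the second has a simple zero. So \eqref{eq:cusps} gives
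\[
F_z = b^9A, \quad \text{where } A = a^3+\tfrac13(a^3-b^3) = 1+27q+135q^2+315q^3+\cdots.
\]
All coefficients of $A$ are nonnegative, since $a^3-b^3$ is the cube of the theta series of a coset of $A_2$, see \cite{Borwein}. We compare $F_z$ and $F_c$ in two ranges.

\smallskip

\textit{The range $q \leq 1/9$.} By the product formula for $\vartheta_4$,
\[
\begin{split}
\frac{b^9}{\vartheta_4^{16}} &= \prod_{n \geq 1}\frac{(1-q^{2n})^{16}}{(1-q^n)^5(1-q^{3n})^9} \geq (1-q)^{-5}\prod_{n \geq 1}(1-q^{2n})^{11}\\
&\geq (1+5q+15q^2+35q^3)(1-11.2q^2) \geq 1+5q-2q^2.
\end{split}
\]
Hence $F_z/\vartheta_4^{16} \geq 1+32q+268q^2+936q^3+1200q^4$. On the other hand, $B$ is the Eisenstein series
\[
B = 1+32\sum_{n \text{ odd}}\sigma_3(n)q^n+240\sum_{n \geq 1}\sigma_3(n)q^{2n},
\]
whose $n$-th coefficient is at most $37n^3$ for $n \geq 1$. So $B \leq 1+32q+240q^2+896q^3+3100q^4$. The difference of the two bounds is at least $q^2(28-1900q^2) > 0$.

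\smallskip

\textit{The range $q \geq 1/9$.} Here $Q = e^{-\alpha/2} < 0.0113$. By Jacobi's transformation formula,
\[
\begin{split}
e^{2\alpha}p(f_\alpha,\Lambda,c) &= 32\,\Bigl(\sum_{n \geq 0}Q^{n(n+1)}\Bigr)^{16}\,\vartheta_3(Q)^4\;\frac{\vartheta_3(Q)^4+\vartheta_4(Q)^4}{2}\\
&< 32 \cdot 1.003 \cdot 1.094 \cdot 1.004 < 36 \leq e^{2\alpha}p(f_\alpha,\Lambda,z). \qedhere
\end{split}
\]
\end{proof}

\section{Putting the pieces together: Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $\mathcal{E}_M$ be the set of all $\alpha$ for which there is a cold spot $z$ so that $(\alpha,z)$ is isotropic, or $k$-degenerate for some $k \in M^* \setminus \Lambda$. Only the finitely many classes of $k$ modulo $\Lambda$ matter, and we may take $z$ in the Voronoi cell. By Proposition~\ref{prop:criterion} it suffices to show that $\mathcal{E}_M$ is finite. Assume that it is infinite.

\subsection{From infinitely many exceptions to an analytic curve}

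We use the o-minimal structure $\R_{\mathrm{an},\exp}$, see \cite{DMM, DM}. For rational $k$, the real and imaginary parts of the function \eqref{eq:poisson} are definable on $\{\alpha > 0,\ \|y\| \leq 2\}$. For $\alpha \leq 1$ this holds because $\theta_k$ is a restricted analytic function of $y$ and of a root of $e^{-\pi^2/\alpha}$.

For $\alpha \geq 1$, take a basis $b_1, \ldots, b_{24}$ of $\Lambda$ and an integer $R \geq 1+4\max_i\|b_i\|$. Put $t_0 = e^{-\alpha}$ and $t_{i,\pm} = e^{-\alpha(R \mp 2b_i \cdot y)}$. These numbers lie in $(0,1/e]$. For $x = \sum_i x_ib_i$ we have
\[
e^{-\alpha\|x-y\|^2} = e^{-\alpha\|y\|^2}\; t_0^{\|x\|^2-R\sum_i|x_i|}\prod_{i :\, x_i \neq 0} t_{i,\operatorname{sgn}x_i}^{|x_i|}.
\]
The exponent of $t_0$ is nonnegative for all but finitely many $x$. The remaining terms form a power series with bounded coefficients, which converges on the open unit polydisc. This proves definability.

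Hence $\mathcal{E}_M$ is definable, and being infinite it contains an interval. Over a compact subinterval all sets in question are subanalytic. By definable choice and the piecewise analyticity of subanalytic functions, we obtain an open interval $I$ and a real analytic curve of cold spots $z(\alpha)$, $\alpha \in I$, with one of the following two properties:
\begin{enumerate}
\item[(A)] $(\alpha,z(\alpha))$ is isotropic for all $\alpha \in I$;
\item[(B)] for one fixed $k \in M^* \setminus \Lambda$, the pair $(\alpha,z(\alpha))$ is $k$-degenerate for all $\alpha \in I$.
\end{enumerate}

\subsection{Passing to the limit}

Let $\cA$ be the smallest rational affine subspace containing $z(I)$. Property (A) is given by linear equations in $\Sigma$, and (B) by the vanishing of determinants formed from the vectors $g\,v_{g^{-1}k}$. So by Theorem~\ref{thm:generic}(b), the property in question holds at $(\alpha,y)$ for all $\alpha > 0$ and all $y \in \cA$.

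Since $\cA$ is rational, its image in $\R^{24}/\Lambda$ is compact. Choose $y_* \in \cA$ at minimal distance from $\Lambda$.

\smallskip

\textit{Case 1: $y_* \notin \Lambda$.} For each $x \in D(y_*)$, the point $y_*$ is the point of $\cA$ closest to $x$. So $x-y_*$ is orthogonal to $\cA$. As $\alpha \to \infty$, the distribution centered at $y_*$ converges, with all its moments, to the uniform distribution on $D(y_*)$. So the limit of $m(\alpha,y_*)-y_*$ is orthogonal to $\cA$. By Theorem~\ref{thm:generic}(a) it is also parallel to $\cA$. Thus $y_*$ is balanced.

In the same limit, (A) says that $D(y_*)$ is a spherical $2$-design, and (B) says that the vectors $V_g$ do not span. By Lemmas~\ref{lem:types} and~\ref{lem:span}(b), the point $y_*$ is exceptional. Then the vectors $x-y_*$ span $\R^{24}$, which forces $\cA = \{y_*\}$. So $y_*$ is a cold spot for all $\alpha \in I$. This contradicts Lemma~\ref{lem:simplex} or Lemma~\ref{lem:holes}.

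\smallskip

\textit{Case 2: $y_* \in \Lambda$.} We may assume $y_* = 0$. By \eqref{eq:poisson} the origin is a maximizer of the nonconstant function $p(f_\alpha,\Lambda,\cdot)$, and hence it is not a cold spot. So $\cA$ contains a line $\R v$ with $v \neq 0$. For fixed $t \in \R$ take $y = tv/(2\alpha)$. The weight of $x$ is then proportional to $e^{-\alpha\|x\|^2+tv \cdot x}$, and as $\alpha \to \infty$,
\[
e^{4\alpha}\Sigma(\alpha,y) \to \sum_{\xi \in \Lambda(4)}e^{tv \cdot \xi}\,\xi\xi^{\sf T}, \qquad
e^{4\alpha}v_k(\alpha,gy) \to W_g(t),
\]
where $W_g(t) = \sum_{\xi \in \Lambda(4)}e^{t\,gv \cdot \xi}\,(\e(k \cdot \xi)-1)\,\xi$.

If (A) holds, then $\sum_\xi e^{tv \cdot \xi}\bigl((v \cdot \xi)^2-\|v\|^2/6\bigr) = 0$ for all $t$. So $v \cdot \xi = \pm\|v\|/\sqrt6$ for every $\xi \in \Lambda(4)$. This is impossible, as a minimal vector is the difference of two others.

If (B) holds, then for each $t$ the vectors $W_g(t)$ span a proper subspace. It is stable under conjugation, because $W_{-g} = -\overline{W_g}$. So it contains the real parts
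\[
\operatorname{Re}W_g(t) = -t\,T_k\,gv+O(t^3).
\]
But $T_k$ is invertible by Lemma~\ref{lem:span}(a), and the vectors $gv$ span $\R^{24}$. So the real parts span $\R^{24}$ for small $t \neq 0$.

\smallskip

Both cases lead to a contradiction, and so $\mathcal{E}_M$ is finite. The last claim of the theorem follows since there are countably many sublattices $M$. \qed

\section{Global optimality for wide Gaussians}
\label{sec:wide}

Throughout this section $T = \pi^2/\alpha$ is large.

\subsection{The best lattices: Proof of Theorem~\ref{thm:wide}}

Each of the lattices $K$ is the unique densest lattice packing in its dimension, see \cite[Chapter 1]{SPLAG} and \cite{CK}. In particular it is perfect. Its orthogonal group $G_K$ is irreducible on $\R^n$ and transitive on the minimal vectors. We denote by $c, C$ positive constants which depend only on $K$.

Let $\lambda(\cdot)$ denote the minimal squared norm of a lattice, and put $\lambda = \lambda(K)$. By \eqref{eq:poisson}, maximizing the polarization at fixed density means minimizing
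\[
\delta(L) = -\min_z\sum_{\xi \in L^* \setminus \{0\}}e^{-T\|\xi\|^2}\cos 2\pi\xi \cdot z.
\]
Integrating this sum over $\R^n/L$ against $1-\cos 2\pi\xi_0 \cdot z$, for a minimal vector $\xi_0$ of $L^*$, gives
\begin{equation}
\label{eq:delta}
\delta(L) \geq e^{-T\lambda(L^*)}.
\end{equation}
Suppose $\delta(L) \leq \delta(K^*)$. As $\delta(K^*) \leq Ce^{-T\lambda}$, we get $\lambda(L^*) \geq \lambda-C/T$. By Mahler's compactness theorem and the uniqueness of $K$, after an isometry $L^* = e^AK$, where $A$ is traceless symmetric and tends to $0$ as $T \to \infty$. The numbers $\xi^{\sf T}A\xi$, for the minimal vectors $\xi$ of $K$, sum to zero and determine $A$. So one of them is at most $-c\|A\|$, and therefore $\|A\| \leq C/T$.

Let $z$ be a cold spot of $K^*$. Averaging over the test points $e^{-A}gz$, with $g \in G_K$, gives
\[
\delta(L)-\delta(K^*) \geq -\sum_{\xi \in K \setminus \{0\}}\varphi_\xi\,e^{-T\|\xi\|^2}\cos 2\pi\xi \cdot z,
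\]
where
\[
\varphi_\xi = \avg_g e^{-t_g}-1, \qquad t_g = T\bigl(\|e^Ag\xi\|^2-\|\xi\|^2\bigr).
\]
We have $|t_g| \leq CT\|A\|\|\xi\|^2$, and $|\avg_g t_g| \leq CT\|A\|^2\|\xi\|^2$ by irreducibility. So $|\varphi_\xi| \leq CT^2\|A\|^2e^{C\|\xi\|^2}$ for all $\xi$. For minimal $\xi$ the $t_g$ are bounded, so $e^{-t_g} \geq 1-t_g+ct_g^2$. By transitivity and perfection, $\varphi_\xi$ takes the same value at all minimal vectors, and this value is at least $cT^2\|A\|^2$ for large $T$. Finally, \eqref{eq:delta} for $K^*$ shows that the sum of $\cos 2\pi\xi \cdot z$ over the minimal vectors is at most $-1/2$ for large $T$. Altogether,
\[
0 \geq \delta(L)-\delta(K^*) \geq (c-o(1))\,T^2\|A\|^2e^{-T\lambda},
\]
and so $A = 0$.

A lattice which is a maximizer for every $\alpha$ must therefore be $K^*$. It must also be a thinnest lattice covering, because $-\alpha^{-1}\log\cP(f_\alpha,L)$ tends to the squared covering radius of $L$ as $\alpha \to \infty$. But for $4 \leq n \leq 8$ the lattice $A_n^*$ gives a thinner covering than $K^*$, see \cite[Chapters 2 and 4]{SPLAG}. \qed

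\subsection{Beating all lattices in dimension five: Proof of Theorem~\ref{thm:five}}

Cohn, Kumar, and Sch\"urmann \cite{CKS} found unions of two lattice translates in $\R^5$ with low Gaussian energy. Our example is of a similar kind. Let $h = (\frac12,\frac12,\frac12,\frac12,0)$. Since $2h \in D_5$, we have $\e(h \cdot x) = \pm1$ on $D_5^*$. Define
\[
X = \bigl\{x+\tfrac18\,\e(h \cdot x)\,e_5 : x \in D_5^*\bigr\}.
\]
This is a union of two lattice translates, with the density of $D_5^*$. By Poisson summation, $p(f_\alpha,X,z)$ divided by its mean value equals
\[
\sum_{\xi \in D_5}e^{-T\|\xi\|^2}\cos\frac{\pi\xi_5}{4}\,\cos 2\pi\xi \cdot z+\sum_{\xi \in D_5+h}e^{-T\|\xi\|^2}\sin\frac{\pi\xi_5}{4}\,\sin 2\pi\xi \cdot z.
\]
Write $z = (w,t) \in \R^4 \times \R$. Let $a_j$, $b_j$, $b'_j$ be the sums of $\cos 2\pi\xi \cdot w$ over the vectors of squared norm $j$ in $D_4$, in $D_4+e_1$, and in $D_4+(-\frac12,\frac12,\frac12,\frac12)$, respectively. Then the expression above is $1+e^{-2T}S_2+e^{-4T}S_4+O(e^{-5T})$, where
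\[
S_j = a_j+\sqrt2\,\bigl(b_{j-1}\cos 2\pi t+b'_{j-1}\sin 2\pi t\bigr).
\]

With $c_i = \cos 2\pi w_i$ and $c_5 = \pm1$ we have $a_2 \pm 2b_1 = 4\sum_{i<j \leq 5}c_ic_j$. This multilinear function has minimum $-8$ on $[-1,1]^5$, attained exactly when four of the coordinates are $1,1,-1,-1$. So $a_2-2|b_1| \geq -8$, and $a_2-2|b'_1| \geq -8$ by triality. Hence
\[
S_2 \geq a_2-\sqrt2\,\bigl(b_1^2+b_1'^2\bigr)^{1/2} \geq -8.
\]
Suppose equality holds. Then $|b_1| = |b'_1|$ and $a_2-2|b_1| = -8$. So one $w_i$ is an integer and another one is half an odd integer. Each $b'_j$ is a linear combination of products $\prod_i\cos\pi n_iw_i$ and $\prod_i\sin\pi n_iw_i$ with odd $n_i$, and thus it vanishes. Then $b_1 = 0$ and $a_2 = -8$, so $(c_1,\ldots,c_4)$ is a permutation of $(1,1,-1,-1)$. At these points $a_4 = 24$ and $b_3 = 8\sum_{i<j<l \leq 4}c_ic_jc_l = 0$. So $S_4 = 24$ wherever $S_2 = -8$. By compactness, the normalized polarization of $X$ is at least
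\[
1-8e^{-2T}+(24-o(1))\,e^{-4T}.
\]
The normalized potential of $D_5^*$ at the point $(0,0,\frac12,\frac12,\frac14)$ is
\[
1-8e^{-2T}+22\,e^{-4T}+O(e^{-6T}).
\]
So for small $\alpha$ the configuration $X$ is better than $D_5^*$, and by Theorem~\ref{thm:wide} it is better than every lattice. \qed

\appendix

\section{Some background on the Leech lattice}
\label{sec:appendix}

The first four of the following facts are taken from \cite[Chapters 4, 10, 23]{SPLAG} and \cite{Atlas}.

\begin{enumerate}
\item[(L1)] $\Lambda$ is even and unimodular, with minimal squared norm $4$ and covering radius $\sqrt2$. It is generated by $\Lambda(4)$.
\item[(L2)] The group $G = \mathrm{Co}_0$ contains $-I_{24}$. It is irreducible on $\R^{24}$ and on the $299$-dimensional space of traceless symmetric matrices. It is transitive on $\Lambda(4)$ and on $\Lambda(6)$. The stabilizer of such a vector, $\mathrm{Co}_2$ or $\mathrm{Co}_3$, is irreducible on its orthogonal complement.
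\item[(L3)] The class modulo $2\Lambda$ of a vector in $\Lambda(8)$ contains exactly $48$ vectors of $\Lambda(8)$. They form $24$ mutually orthogonal pairs $\pm\xi$.
\item[(L4)] There are deep holes of types $A_2^{12}$ and $A_3^8$. They have $36$ and $32$ nearest lattice points. The pairs at squared distance $6$ form twelve triangles and eight quadrangles, respectively, and all other pairs have squared distance $4$. The hole is the barycenter of each of these cycles.
\item[(L5)] $\Lambda$ contains a regular simplex with $25$ vertices and squared edge length $4$, and a regular tetrahedron with squared edge length $6$. For $j = 4, 6$, the set $\Lambda(j)$ generates $\Lambda$ even after one pair $\pm\xi$ is removed.
\end{enumerate}

To verify (L5), use the standard coordinates, scaled by $\sqrt8$. The simplex consists of $0$ and the $24$ vectors of shape $(-3,1^{23})$. The translates of the quadratic residues modulo $23$, each together with $\infty$, are dodecads of the Golay code, and any two of them meet in six points. The origin and the vectors $(2^{12},0^{12})$ supported on three of them form the tetrahedron. By transitivity, every vector of $\Lambda(j)$ is thus a difference of two vectors of $\Lambda(j)$ not parallel to it. Finally, $\Lambda(6)$ generates $\Lambda$ because $(5,1,1^{22})-(1,5,1^{22})$ is a minimal vector.

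\end{document}
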